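\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{eucal}

\newcommand{\1}{\mathbf{1}}
\newcommand{\one}{{\rm Id}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mF}{\mathfrak{F}}
\newcommand{\mV}{\mathfrak{V}}
\newcommand{\Vn}{V^{\otimes n}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
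\numberwithin{equation}{section}

\calclayout

\title{On the Equivalence of Two Families of Ribbon Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rowell proved that every fusion category obtained from a quantum
group of Lie type $B$ at an odd root of unity is braided equivalent
to a $BMW$ category of type $BC$. We give a short direct proof. The
equivalence is evaluation of tangles, and we show that it is full by
an induction on closed walks in the fusion graph. The proof uses
neither the Tuba-Wenzl classification theorem nor the structure
theory of $BMW$-algebras at roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give an elementary proof of the main theorem of
\cite{R1}, which identifies two families of braided tensor
categories that are constructed in different ways.

Fix a rank $k$ and an odd integer $\ell\geq 2k+3$. For each $q$ such
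that $q^2$ is a primitive $\ell$th root of unity, the tilting modules
of $U_q\mathfrak{so}_{2k+1}$ have a semisimple quotient $\F$. These
quotients form the first family, $\mF$. The second family, $\mV$,
consists of the ortho-symplectic or $BC$ categories, which are built
from tangles and $BMW$-algebras \cite{TW,TuW2}. Extending an
observation of Beliakova and Blanchet \cite{BB} to the spin modules,
Rowell showed that every member of $\mF$ is braided equivalent to a
member of $\mV$ \cite[Theorem 6.1]{R1}.

The proof in \cite{R1} is indirect. An analysis of characters produces
a generating object $V$ of $\F$. The eigenvalues of its braiding are
found with a formula that rests on the classification of small
representations of the three-strand braid group \cite{TuW1}. The
dimension of $\End(\Vn)$ is then compared with Wenzl's description of
the semisimple quotients of $BMW$-algebras \cite{W}. This shows that
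the two families have the same fusion rules, and the equivalence
follows from the classification theorem of Tuba and Wenzl \cite{TuW2}.
The later treatment of these categories by Ostrik, Rowell and Sun
\cite{ORS} also relies on that theorem.

We work entirely inside $\F$. The object $V$ satisfies a skein
relation, so tangles can be evaluated on it. The only real question
is whether tangles span $\Hom(\1,\Vn)$. This space has a basis indexed
by closed walks in the fusion graph of $V$, and in suitable
coordinates the graph is a region in a cubic lattice. At the highest
point of a closed walk one sees either a step that is immediately
retraced or two sides of a square. We remove the first with a cup and
push the second down with a crossing. All that must be checked is
that one coefficient is non-zero in each case. From the literature we
need only the basic description of $\F$, the $R$-matrix of the vector
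representation, and the presentation of the category of tangles.

Several of the tools are borrowed. The object $V$ is the one chosen in
\cite{R1}, and the involution behind it also appears in \cite{S1,LT}.
Part (b) of Lemma \ref{invol} is in \cite{ORS}. Our coordinates come
from the exchange of particles and holes that is familiar from
level-rank duality. The use of path bases and Jucys-Murphy operators
goes back to Young's seminormal form; see \cite{OV}, and \cite{LR} for
ribbon Hopf algebras. Martirosyan and Wenzl use non-vanishing matrix
entries in such bases to study braid representations of type $G_2$
for generic $q$; see \cite{MW} and the references there. Our
contribution is the induction in Section \ref{step2}, which replaces
both the dimension count and the classification theorem.

Section 2 fixes categorical conventions, and Section 3 states the
facts about quantum groups that we use. In Section 4 we find the
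fusion graph of $V$. Section 5 defines the family $\mV$. The theorem
is stated and proved in Section 6.

\section{Ribbon Categories}

\subsection{Conventions}
Our tensor categories are $\C$-linear and strict, and semisimple ones
have a simple unit object $\1$. We refer to \cite{K} for the axioms.
The braiding $c$ and the twist $\theta$ of a ribbon category are
related by
\begin{equation}\label{balance}
\theta_{Y\otimes Z}=c_{Z,Y}\,c_{Y,Z}\,(\theta_Y\otimes\theta_Z).
\end{equation}
Endomorphisms of simple objects are identified with scalars. Morphisms
$b:\1\to Y\otimes Y$ and $d:Y\otimes Y\to\1$ form a
\emph{self-duality} of $Y$ if
\begin{equation}\label{zigzag}
(d\otimes\one_Y)(\one_Y\otimes b)=\one_Y=(\one_Y\otimes d)(b\otimes\one_Y).
\end{equation}

\subsection{Two Consequences}
Let $V$ be a simple object of a semisimple ribbon category, and let
$c_i\in\End(\Vn)$ be the braiding of the factors $i$ and $i+1$. Put
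$\Theta_i=\theta_{V^{\otimes i}}\otimes\one\in\End(\Vn)$. By
\eqref{balance}, the \emph{Jucys-Murphy operators}
$L_i:=\Theta_i\Theta_{i-1}^{-1}$ satisfy
\begin{equation}\label{JM}
L_i=\theta_V\,c_{i-1}\cdots c_1c_1\cdots c_{i-1},
\qquad L_{i+1}=c_iL_ic_i.
\end{equation}

We also need a standard fact about objects of order two.

\begin{lemma}\label{order2}
Suppose $J\otimes J\cong\1$ in a semisimple ribbon category, and let
$\beta$ be the scalar $c_{J,J}$. Then $\beta^4=1$ and
$\theta_J^2=\beta^2$. For any self-duality $(b,d)$ of $J$, both $db$
and $bd$ are the scalar $\beta^2$.
\end{lemma}

\begin{proof}
Both $c_{J,J\otimes J}$ and $c_{J\otimes J,J}$ equal $\beta^2$.
Naturality gives $b\otimes\one=\beta^2(\one\otimes b)$ and
$\one\otimes b=\beta^2(b\otimes\one)$, so $\beta^4=1$. Now
\eqref{zigzag} reads $\beta^2db=1$. Since $b$ is an isomorphism, $bd$
is the same scalar as $db$. Finally
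$1=\theta_{J\otimes J}=\beta^2\theta_J^2$.
\end{proof}

\section{Ribbon Categories from Quantum Groups}

\subsection{Notation}
From now on $k\geq1$, the integer $\ell\geq 2k+3$ is odd, and $Q:=q^2$
is a primitive $\ell$th root of unity. We fix any square root of $q$,
which gives a meaning to $Q^a$ for $a\in\frac14\Z$.

Let $\ve_1,\dots,\ve_k$ be the standard basis of $\R^k$, and let
$|\cdot|$ be the Euclidean norm. The weight lattice of
$\mathfrak{so}_{2k+1}$ is $P=\Z^k\cup(\Z+\frac12)^k$, and the weights
in $\Z^k$ are called \emph{integral}. The Weyl group $W$ consists of
the signed permutations, and $\rho=(k-\frac12,\dots,\frac32,\frac12)$.
Put
$$D=\{x\in\R^k:\ \ell/2>x_1>\cdots>x_k>0\},\qquad
C_\ell=\{\la\in P:\ \la+\rho\in D\}.$$
The reflections in the walls of $D$ generate the affine Weyl group
$W_\ell=W\ltimes\ell\Z^k$. We write $\sgn(w)$ for the determinant of
the linear part of $w\in W_\ell$.

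\subsection{The Category $\F$}
Let $\F$ be the category of tilting modules of
$U_q\mathfrak{so}_{2k+1}$ modulo negligible morphisms. As in
\cite{R1}, $q$ is normalized so that short roots have squared
length $2$. We use the following two facts, which are due to Andersen
and Paradowski \cite{A,AP}; see \cite[Sections 5 and 6]{S2} for the
full weight lattice.
\begin{enumerate}
\item[(F1)] $\F$ is a semisimple ribbon category. Its simple objects
are the Weyl modules $V_\la$ with $\la\in C_\ell$, and the twist on
$V_\la$ is $\theta_\la=Q^{|\la+\rho|^2-|\rho|^2}$.
\item[(F2)] (Quantum Racah formula.) If $m_\la(\kappa)$ denotes the
multiplicity of the weight $\kappa$ in $V_\la$, then the multiplicity
of $V_\nu$ in $V_\la\otimes V_\mu$ is
$$N_{\la\mu}^{\nu}=\sum_{w\in W_\ell}\sgn(w)\,
m_\la\bigl(w(\nu+\rho)-(\mu+\rho)\bigr).$$
\end{enumerate}
The family $\mF$ consists of these categories as $q$ varies. Let
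$X=V_{\ve_1}$ be the vector representation. The bound $\ell\geq2k+3$
says exactly that $\ve_1\in C_\ell$, so it covers every case
considered in \cite{R1}.

\section{Type $B$ at Odd $\ell$ Categories}

\subsection{The Involution}
The isometry $\sigma(x)=(\ell/2-x_k,\dots,\ell/2-x_1)$ preserves $D$
and $P$. Hence $\phi(\la)=\sigma(\la+\rho)-\rho$ is an involution of
$C_\ell$. Since $\ell$ is odd, $\phi$ exchanges the integral weights
with the non-integral ones. Put
$$\ga=\phi(0)=(\ell/2-k,\dots,\ell/2-k),\qquad J=V_\ga,\qquad
V=X\otimes J.$$

\begin{lemma}\label{invol}
{\rm (a)} $V_\la\otimes J\cong V_{\phi(\la)}$ for all $\la\in C_\ell$.
In particular $J\otimes J\cong\1$.

{\rm (b)} If $\la$ is integral, then
$\theta_{\phi(\la)}=\theta_\la\theta_J$. In particular
$c_{X,J}=c_{J,X}^{-1}$.
\end{lemma}

\begin{proof}
(a) As $\sigma$ permutes the walls of $D$, conjugation by $\sigma$
preserves $W_\ell$ and $\sgn$. The linear part of $\sigma$ lies in
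$W$, so it preserves $m_\la$. Thus (F2) gives
$N_{\la,\phi(\mu)}^{\phi(\nu)}=N_{\la\mu}^{\nu}$. Take $\mu=0$.

(b) We have $|\sigma x|^2-|x|^2=k\ell^2/4-\ell\sum_jx_j$. The values
at $x=\la+\rho$ and at $x=\rho$ differ by an integer multiple of
$\ell$, so (F1) gives the first claim. The second follows from (a) and
\eqref{balance}.
\end{proof}

From now on $\beta$ denotes the fourth root of unity $c_{J,J}$.

\subsection{The Fusion Graph}

\begin{lemma}\label{pieri}
Let $\la\in C_\ell$ be integral. Then $V_\la\otimes X$ is the direct
sum of the $V_{\la\pm\ve_j}$ with $\la\pm\ve_j\in C_\ell$, together
with one copy of $V_\la$ if $\la_k>0$.
\end{lemma}

\begin{proof}
Apply (F2) to the weights $\kappa=0,\pm\ve_j$ of $X$. The coordinates
of $x=\la+\rho$ are distinct elements of
$$H=\{\tfrac12,\tfrac32,\dots,\tfrac{\ell}{2}-1\}.$$
So $x+\kappa$ lies in $D$, or lies on a wall and contributes nothing,
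with one exception. If $\la_k=0$, then $x-\ve_k$ is the reflection of
$x$ in the wall $x_k=0$, and it cancels the term $\kappa=0$.
\end{proof}

Thus the integral weights in $C_\ell$ correspond to the $k$-element
subsets of $H$. We describe such a subset by its complement, whose
$m:=(\ell-1)/2-k\geq1$ elements we call \emph{holes}, and we attach a
sign to the lowest hole. That is, we put
$$A=\{y\in(\Z+\tfrac12)^m:\ |y_1|<y_2<\cdots<y_m<\ell/2\},$$
where for $m=1$ the condition means $|y_1|<\ell/2$. Let
$e_1,\dots,e_m$ be the standard basis of $\R^m$. Points $y,z\in A$ are
\emph{neighbors}, written $y\sim z$, if $z=y\pm e_j$ for some $j$.

The point $o=(k+\frac12,k+\frac32,\dots,\frac{\ell}{2}-1)$ is the
largest point of $A$ in every coordinate. The \emph{height} of $y$ is
$h(y)=\sum_j(o_j-y_j)\geq0$. The defining inequalities give three
properties of $A$.
\begin{enumerate}
\item[(A1)] $A$ is connected. Indeed, if $y\neq o$ and $j$ is the last
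index with $y_j<o_j$, then $y+e_j\in A$.
\item[(A2)] The coordinatewise maximum of two points of $A$ lies in
$A$.
\item[(A3)] If $y\in A$ and $j\neq j'$, then $0<y_j+y_{j'}<\ell$.
\end{enumerate}

For $y\in A$ let $\la(y)$ be the integral weight with holes
$|y_1|,y_2,\dots,y_m$. Let $\epsilon(y)\in\{0,1\}$ be the parity of
$h(y)$, and define
$$U_y=V_{\la(y)}\otimes J^{\otimes\epsilon(y)}.$$
Note that $U_o=\1$. We write $\theta_y$ for the twist of $U_y$.

\begin{prop}\label{graph}
The $U_y$ represent the simple objects of $\F$, each exactly once.
Moreover:
\begin{enumerate}
\item[(a)] $U_y\otimes V\cong\bigoplus_{z\sim y}U_z$.
\item[(b)] $\theta_y=\theta_J^{\epsilon(y)}\,Q^{|o|^2-|y|^2}$.
\item[(c)] Distinct neighbors of a point have distinct twists.
\end{enumerate}
\end{prop}

\begin{proof}
Each integral weight in $C_\ell$ comes from two points of $A$, which
differ in the sign of $y_1$. Their heights differ by the odd number
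$2y_1$. The first claim now follows from Lemma \ref{invol}(a).

(a) Put $\la=\la(y)$. There are two ways to pass to a neighbor of $y$.
The first moves a hole to an adjacent element of $H$ that is not a
hole. These moves correspond bijectively to the weights
$\la\pm\ve_j\in C_\ell$. The second replaces $y_1=\pm\frac12$ by
$\mp\frac12$. It leaves $\la$ unchanged, and it is available exactly
when $\frac12$ is a hole, that is, when $\la_k>0$. Every move changes
$\epsilon$, so (a) is Lemma \ref{pieri} tensored with a power of $J$.

(b) The number $|\la(y)+\rho|^2+|y|^2=\sum_{a\in H}a^2$ does not
depend on $y$. Now use (F1) and Lemma \ref{invol}(b).

(c) We have $|y\pm e_j|^2=|y|^2+1\pm2y_j$. The $2m$ numbers $\pm2y_j$
are distinct odd integers between $-\ell$ and $\ell$. Since $\ell$ is
odd, they are distinct modulo $\ell$. All neighbors of $y$ have the
same $\epsilon$, so (b) applies.
\end{proof}

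\section{$BMW$ Categories}

\subsection{Skein Relations}
Let $t,r,\zeta\in\C^\times$ with $t^2\neq1$ and $\zeta^4=1$.

\begin{definition}
An object $Y$ of a braided category is \emph{of type $(t,r,\zeta)$} if
it has a self-duality $(b,d)$ such that, with $c=c_{Y,Y}$,
\begin{enumerate}
\item[(K1)] $cb=\zeta r^{-1}b$ and $dc=\zeta r^{-1}d$,
\item[(K2)] $\zeta^{-1}c-\zeta c^{-1}=(t-t^{-1})(\one-\zeta^2bd)$,
\item[(K3)] $db=\zeta^2\bigl(1+\frac{r-r^{-1}}{t-t^{-1}}\bigr)$.
\end{enumerate}
\end{definition}

These relations do not change when $(t,r,\zeta)$ is replaced by
$(-t,-r,-\zeta)$. The basic example is classical \cite{Re,T1}; see
also \cite{W,LR}.
\begin{enumerate}
\item[(F3)] The vector representation $X$ is of type $(Q,Q^{2k},1)$.
\end{enumerate}
This is a set of identities between explicit matrices whose entries
are Laurent polynomials in $q$. It therefore holds at our root of
unity and descends to $\F$.

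Let $\K(t,r,\zeta)$ be the braided category whose objects are the
integers $n\geq0$ and whose morphisms are linear combinations of
framed unoriented tangles modulo (K1)--(K3). Here $b$, $d$ and $c$
stand for the cup, the cap and the crossing. The relations reduce any
link to a scalar, so $\End(0)$ is spanned by the identity.

By Turaev's presentation of the tangle category (\cite{T2}, restated
in \cite[Theorem 1.1]{GRS}), an object $Y$ of type $(t,r,\zeta)$ in a
braided category $\OO$ determines a braided tensor functor
$$\Phi:\K(t,r,\zeta)\to\OO,\qquad n\mapsto Y^{\otimes n},$$
which sends the cup, cap and crossing to $b$, $d$ and $c_{Y,Y}$. The
isotopy relations in that presentation follow from \eqref{zigzag},
(K1) and the axioms of a braiding.

\subsection{The Family $\mV$}
A morphism $f:n\to n'$ of $\K(t,r,\zeta)$ is \emph{negligible} if the
closure of $gf$ vanishes for every $g:n'\to n$. Divide by the
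negligible morphisms, and then adjoin direct sums and images of
idempotents. We call the resulting braided tensor category
$\V(t,r,\zeta)$.

For $\zeta=1$ this is the construction of Turaev and Wenzl \cite{TW},
and the endomorphism algebra of $n$ is the $BMW$-algebra modulo the
annihilator of its Markov trace. Taking $\zeta=-1$ negates the
crossing. For $\zeta=\pm i$, relation (K2) is Kauffman's relation in
place of the Dubrovnik one, and we get the twisted forms that occur in
\cite{TuW2}. The family $\mV$ of \cite[Section 5.2]{R1} consists of
the categories
$$\V(t,-t^{2k},\zeta),\qquad
t^2\text{ a primitive $\ell$th root of unity},\quad\zeta^4=1.$$
They are listed there by the eigenvalues of the crossing, which are
$\zeta$ times $-t^{-2k}$, $t$ and $-t^{-1}$.

The following standard lemma recognizes these categories. We assume
nothing about their structure, not even that they are semisimple.

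\begin{lemma}\label{recog}
Let $Y$ be an object of type $(t,r,\zeta)$ in a semisimple ribbon
category $\OO$. Suppose that every simple object occurs in some
$Y^{\otimes n}$, and that
$\Phi:\Hom(0,n)\to\Hom(\1,Y^{\otimes n})$ is onto for every $n$. Then
$\Phi$ induces a braided equivalence $\V(t,r,\zeta)\to\OO$.
\end{lemma}

\begin{proof}
Bending strands with cups identifies $\Hom(n,n')$ with
$\Hom(0,n+n')$. This is compatible with $\Phi$ and preserves
negligibility. Hence $\Phi$ is full, and to find its kernel it is
enough to consider $f:0\to n$.

By semisimplicity, $\Phi(f)=0$ if and only if $g'\Phi(f)=0$ for all
$g':Y^{\otimes n}\to\1$. By fullness, this says that $\Phi(gf)=0$ for
all $g:n\to0$. As $gf$ is a scalar, it says that $f$ is negligible. So
$\Phi$ induces a fully faithful braided functor
$\V(t,r,\zeta)\to\OO$. Every simple object is the image of an
idempotent on some $Y^{\otimes n}$, so this functor is essentially
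surjective.
\end{proof}

\section{Main Theorem}

\begin{theorem}[Rowell]\label{main}
Every $\F\in\mF$ is equivalent, as a braided tensor category, to a
member of $\mV$. More precisely, let $t=-q^2$. Then evaluation of
tangles on $V$ induces a braided equivalence
$$\V(t,-t^{2k},-\beta)\longrightarrow\F.$$
\end{theorem}

There are three steps.
\begin{enumerate}
\item[Step 1] The object $V$ is of type $(Q,Q^{2k},\beta)$.
\item[Step 2] Tangles span $\Hom(\1,\Vn)$ for every $n$.
\item[Step 3] Lemma \ref{recog} gives the equivalence.
\end{enumerate}

\subsection{Proof of Step 1}
Let $(b_X,d_X)$ be the self-duality in (F3), and let $(b_J,d_J)$ be a
self-duality of $J$. Put
\begin{gather*}
s=\one_X\otimes c_{J,X}\otimes\one_J:\ V\otimes V\to
X\otimes X\otimes J\otimes J,\\
b=s^{-1}(b_X\otimes b_J),\qquad d=(d_X\otimes d_J)\,s.
\end{gather*}
In the diagrams for \eqref{zigzag}, the $J$-strand and the $X$-strand
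lie in separate layers and can be straightened independently. So
$(b,d)$ is a self-duality of $V$.

Since $c_{X,J}=c_{J,X}^{-1}$, the hexagon axioms give
$c_{V,V}=s^{-1}(c_{X,X}\otimes c_{J,J})s$. With Lemma \ref{order2} we
obtain
$$c_{V,V}=\beta\,s^{-1}(c_{X,X}\otimes\one)s,\qquad
bd=\beta^2s^{-1}(b_Xd_X\otimes\one)s,\qquad
db=\beta^2d_Xb_X.$$
Hence (K1)--(K3) for $X$ with $\zeta=1$ become (K1)--(K3) for $V$ with
$\zeta=\beta$.\hfill$\Box$

\subsection{Proof of Step 2}\label{step2}
Let $T_n\subset\Hom(\1,\Vn)$ be the span of the values of tangles. A
\emph{loop} of length $n$ is a sequence
$p=(p_0\sim p_1\sim\cdots\sim p_n)$ in $A$ with $p_0=p_n=o$. For each
ordered pair $y\sim z$ choose an embedding
$f_{y,z}:U_z\to U_y\otimes V$. By Proposition \ref{graph}(a), the
vectors
$$v_p=(f_{p_0,p_1}\otimes\one_{V^{\otimes(n-1)}})\cdots
(f_{p_{n-2},p_{n-1}}\otimes\one_V)\,f_{p_{n-1},p_n}$$
form a basis of $\Hom(\1,\Vn)$, indexed by the loops of length $n$.

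Naturality of the twist gives $\Theta_iv_p=\theta_{p_i}v_p$, and so
\begin{equation}\label{eigen}
L_iv_p=(\theta_{p_i}/\theta_{p_{i-1}})\,v_p.
\end{equation}
By Proposition \ref{graph}(c), these eigenvalues determine
$p_1,p_2,\dots$ in turn. The projection onto $\C v_p$ is therefore a
polynomial in $L_1,\dots,L_n$. Each $L_i$ is a multiple of a braid, by
\eqref{JM}, and so preserves $T_n$. We conclude:
\begin{equation}\label{star}
\text{if $v_p$ has a non-zero coefficient in some element of $T_n$,
then $v_p\in T_n$.}
\end{equation}

We now show that $v_p\in T_n$ for all loops $p$, of all lengths $n$, by
induction on $\sum_ih(p_i)$. The loop of length $0$ gives the empty
tangle. Let $n>0$, and choose a point $y=p_i$ of greatest height on
$p$. Then $0<i<n$, and there are indices $j,j'$ with
$$p_{i-1}=y+e_j,\qquad p_{i+1}=y+e_{j'}.$$

\medskip\noindent\emph{Case I: $j=j'$.}
Put $z=p_{i-1}=p_{i+1}$, and let $p'$ be $p$ with $p_i$ and $p_{i+1}$
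deleted. By induction $v_{p'}\in T_{n-2}$. Inserting a cup after the
first $i-1$ strands of $v_{p'}$ gives an element of $T_n$. The
coefficient of $v_p$ in this element is the scalar $a_y$ in the
expansion
$$\one_{U_z}\otimes b=\sum_{x\sim z}a_x\,(f_{z,x}\otimes\one_V)f_{x,z}.$$
Let $\pi:U_z\otimes V\to U_y$ be the projection with
$\pi f_{z,y}=\one$. Then
$$(\pi\otimes\one_V)(\one_{U_z}\otimes b)=a_yf_{y,z}.$$
The left side is non-zero, since $\pi$ can be recovered from it by
\eqref{zigzag}. Hence $a_y\neq0$, and $v_p\in T_n$ by \eqref{star}.

\medskip\noindent\emph{Case II: $j\neq j'$.}
The point $y'=y+e_j+e_{j'}$ lies in $A$ by (A2), and $h(y')=h(y)-2$.
Let $p'$ be $p$ with $p_i$ replaced by $y'$. By induction
$v_{p'}\in T_n$, so also $c_iv_{p'}\in T_n$.

The operator $c_i$ acts through
$\Hom(U_{p_{i+1}},U_{p_{i-1}}\otimes V\otimes V)$, so it changes only
the $i$th point of a loop. The only common neighbors of $p_{i-1}$ and
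$p_{i+1}$ are $y$ and $y'$. Therefore
$$c_iv_{p'}=a\,v_p+\alpha\,v_{p'}$$
for some scalars $a$ and $\alpha$. By \eqref{star} it suffices to show
that $a\neq0$.

Suppose that $a=0$. We compute $\alpha^2$ in two ways. A cap on the
strands $i$ and $i+1$ kills $v_{p'}$, because
$\Hom(U_{p_{i+1}},U_{p_{i-1}})=0$. So (K2) gives
$\beta^{-1}\alpha-\beta\alpha^{-1}=Q-Q^{-1}$, and thus
$$\alpha^2=\beta^2Q^{\pm2}.$$
On the other hand, apply $L_{i+1}=c_iL_ic_i$ to $v_{p'}$. By
\eqref{eigen}, Proposition \ref{graph}(b) and Lemma \ref{order2},
$$\alpha^2=\frac{\theta_{y+e_j}\,\theta_{y+e_{j'}}}{\theta_{y'}^2}
=\beta^2\,Q^{2|y'|^2-|y+e_j|^2-|y+e_{j'}|^2}
=\beta^2\,Q^{2(y_j+y_{j'}+1)}.$$
Since $Q^2$ has order $\ell$, we get
$y_j+y_{j'}+1\equiv\pm1\pmod\ell$. So $\ell$ divides either
$y_j+y_{j'}$ or $y_j+y_{j'}+2=y'_j+y'_{j'}$. Both are excluded by
(A3). Hence $a\neq0$, and the induction is complete.\hfill$\Box$

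\subsection{Proof of Step 3}
Put $t=-Q$. Then $t^2$ is a primitive $\ell$th root of unity, because
$\ell$ is odd. Changing all three signs in Step 1 shows that $V$ is of
type $(t,-t^{2k},-\beta)$. By (A1) and Proposition \ref{graph}, every
simple object of $\F$ occurs in a tensor power of $V$. Together with
Step 2, this verifies the hypotheses of Lemma \ref{recog}. Theorem
\ref{main} follows.\hfill$\Box$

\subsection{Consequences}
The structure of the $BMW$ category, which is an input to the proof in
\cite{R1}, now comes out as a corollary.

\begin{cor}
The category $\V(t,-t^{2k},-\beta)$ of Theorem \ref{main} is
semisimple. Its simple objects can be indexed by the Young diagrams
with at most $(\ell-2k-1)/2$ columns and at most $2k+1$ boxes in the
first two columns, so that tensoring with the generating object adds
or removes one box in all possible ways.
\end{cor}

\begin{proof}
Send $y\in A$ to the diagram with column lengths $o_j-y_j$. The
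inequalities defining $A$ become the stated conditions. Now use
Proposition \ref{graph}.
\end{proof}

\begin{rmk}
By (F1) and Lemma \ref{order2},
$\beta^2=\theta_J^2=q^{k\ell(\ell-2k)}=q^{k\ell}$. So the twisted
forms $\zeta=\pm i$ occur exactly when $k$ is odd and $q^\ell=-1$.
This agrees with the eigenvalues found in \cite{R1}.
\end{rmk}

\begin{rmk}
In \cite[Section 7]{R1} the equivalence is applied to the question of
unitarity, and that application is sharpened in \cite{R2}. Those
results concern arbitrary braided categories with the fusion rules of
$\F$, for which \cite{TuW2} is used again. We do not reprove them
here.
\end{rmk}

\end{document}
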